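\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\newcommand{\E}{\mathrm{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{\mathbb I}
\newcommand{\C}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Yh}{\widehat Y}
\newcommand{\Gh}{\widehat G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\setlist[enumerate]{label=\upshape(\roman*)}

\title{Optimal Incomplete Block Designs for Design-based Causal Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
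When a block can receive only $t$ of $T$ treatments, the experimenter must decide which treatments to place together and how to combine the results. We study this problem in the finite-population framework, with arbitrary effect heterogeneity, and measure risk by the largest mean squared error of a normalized contrast. Suppose there are $K$ blocks with $t$ treatments on average, heterogeneity is bounded by a matrix with eigenvalues $h_j$, and within-block noise is bounded by $\nu$. The minimax risk over all designs, including outcome-adaptive ones, and all estimators is asymptotically $(\lambda+\nu)/K$, where $\sum_jh_j/(h_j+\lambda)=t-1$. It is attained by replicating each treatment subset in proportion to a determinant. If every block must receive exactly $t$ treatments, such a design is optimal up to one treatment per block. Balanced incomplete block designs are minimax under isotropic heterogeneity, but can otherwise lose an unbounded factor. The heterogeneity need not be known. A two-wave design attains the same bounds, with unbiased estimates and asymptotically valid intervals, whenever $K/T\to\infty$, even if most pairs of treatments never share a block.
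\end{abstract}

\section{Introduction}

Many experiments compare more treatments than any one site or respondent can take on. A school may have four classrooms available for sixteen interventions, and a respondent may read only a few of several hundred vignettes. An incomplete block design (IBD) gives each block a subset of the treatments (Yates, 1936). The standard choice is a balanced incomplete block design (BIBD), in which all pairs of treatments meet equally often.

The case for balance rests on a model. With additive effects and homoskedastic errors, a BIBD minimizes the largest variance of a normalized contrast (Mote, 1958) and is universally optimal (Kiefer, 1975). Wu (1981), Li (1983) and Hooper (1989) show that randomizing a classically optimal design is minimax against certain departures from the model. With human subjects, however, effects vary across blocks, and some contrasts vary much more than others.

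Koo and Pashley (2024) develop inference for IBDs without an outcome model. For a given design, they obtain the variances, limit distributions and conservative variance estimators of the Horvitz--Thompson and H\'ajek estimators. For a BIBD they also analyze the least squares estimator, which they call the adjusted estimator, and find that neither approach dominates. Three questions remain. Which IBD should be run? How should it be analyzed? How much precision must be lost because the blocks are incomplete?

We answer these questions for the criterion of the largest mean squared error of a normalized contrast, which is the design-based form of E-optimality. The loss is a single number, determined by the spectrum of the effect heterogeneity. Determinantal designs attain it, exactly when block sizes may vary and up to one treatment per block when they may not (Theorems~\ref{thm:det} and~\ref{thm:lower}, Corollary~\ref{cor:minimax}). These designs can be learned from a vanishing fraction of the blocks as soon as the average replication diverges, however many treatments there are (Theorems~\ref{thm:adapt} and~\ref{thm:ci}).

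Several lines of work are related. Design-based minimax theory begins with Aggarwal (1959) and Bickel and Lehmann (1981). Hull (2026) and Sudijono et al.\ (2026) treat two-arm experiments, and Kandiros et al.\ (2026) and Karwa and Airoldi (2026) treat interference. Hahn et al.\ (2011) and Dai et al.\ (2023) learn optimal allocations for two arms. Bjermo and Miller (2026) search numerically for model-based IBDs. The closest work concerns which subsets of correlated variables to measure in an infinite population (Schaden and Ullmann, 2020; Croci et al., 2023; Cowen-Breen et al., 2026). Those papers use generalized least squares and optimize numerically over the subsets, and the last proves minimaxity for one linear functional when the covariance is known. We are not aware of an earlier closed-form optimal design for a general covariance, or of a guarantee for learning one that is uniform in the number of treatments.

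Determinantal and volume sampling are established tools (Deshpande et al., 2006; Kulesza and Taskar, 2012). They have been used to select survey units (Loonis and Mary, 2019) and regression points (Derezi\'nski et al., 2019). The two matrix expectation formulas that we use are due to Rodomanov and Kropotov (2020) and Mutn\'y et al.\ (2020), who applied them to coordinate descent. Our observation is that the finite-population correction turns these formulas into the solution of the design problem. The matching lower bound and the two-wave theory are the other contributions.

\section{Setup and design}

\subsection{Potential outcomes and estimands}

There are $K$ blocks and $T$ treatments. Block $k$ has $n_k$ units, and unit $i$ has a fixed vector of potential outcomes $Y_i=(Y_i(1),\dots,Y_i(T))\tp$. Let $y_k$ and $S_k$ be the mean and covariance matrix of the $Y_i$ in block $k$, with divisor $n_k-1$. Let $\mu$ and $S$ be the mean and covariance matrix of $y_1,\dots,y_K$, with divisor $K-1$. The estimands are
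\[
\tau(g)=g\tp\mu,\qquad g\in\C=\{g\in\mathbb R^T:\one\tp g=0\}.
\]
Positive block weights $w_k$ are covered by replacing $Y_i$ with $Kw_kY_i$ throughout.

We write $P$ for the orthogonal projection on $\C$, $e_z$ for the coordinate vectors, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. A matrix that acts on $\C$ is inverted on $\C$. Eigenvalues are listed in decreasing order.

\subsection{Incomplete block designs and their competitors}\label{sec:designs}

Fix an integer $t$ with $2\le t<T$, and put $s=t-1$. In block $k$, treatments are applied to groups of $m_k$ units, which we call plots. We consider two settings.
\begin{itemize}
\item[(F)] \emph{Fixed block size.} Here $n_k=tm_k$. This is the setting of Koo and Pashley (2024).
\item[(V)] \emph{Variable block size.} Here $n_k\ge Tm_k$, but only $t$ plots per block can be used on average. An example is a survey with a budget for the total number of vignettes.
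\end{itemize}

An IBD is specified by proportions $\pi(\omega)$ on nonempty sets $\omega$ of treatments. A completely randomized first stage gives the set $R_k=\omega$ to $K\pi(\omega)$ of the blocks. Then, independently across blocks, each $z\in R_k$ is given to $m_k$ randomly chosen units. Their average outcome is $\Yh_k(z)$, and we put $\Yh_k(z)=0$ for $z\notin R_k$. Given $R_k$, the observed coordinates of $\Yh_k$ have the means in $y_k$ and the covariances in
\[
\Delta_k=m_k^{-1}\diag(S_k)-n_k^{-1}S_k .
\]
Define $\Delta=K^{-1}\sum_k\Delta_k$ and the \emph{heterogeneity matrix}
\[
\Gamma=S+\Delta .
\]
For $g=e_z-e_{z'}$, the number $g\tp\Gamma g$ is the between-block variance of the effect of $z$ against $z'$, plus the average variance of its within-block estimate. The matrix $\Gamma$ need not be positive semidefinite.

We compare IBDs with a much larger class. A \emph{strategy} treats units one at a time. The next unit, its treatment, and the decision to stop may depend in any measurable way on a random seed and on the outcomes seen so far. At the end, the number of units on each treatment in block $k$ must be a multiple of $m_k$. Let $t_k$ be the number of plots used in block $k$, counted as one if none is used. We require $\E\sum_kt_k\le Kt$ for every population. The strategy then reports an arbitrary estimate $\widehat\tau(g)$ for each $g$. In the classical case $n_k=t$, these rules exclude no experiment.

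Let $\Sigma=P\Sigma P$ be positive definite on $\C$, with eigenvalues $h=(h_1,\dots,h_{T-1})$, and let $0\le\nu\le h_{T-1}$. Let $\mathcal P(\Sigma,\nu)$ be the set of populations with
\[
P\Gamma P\preceq\Sigma,\qquad P\Delta P\preceq\nu P .
\]
Treatment means and block effects are unrestricted. The minimax risk is
\[
\mathcal R(\Sigma,\nu)=\inf_{\text{strategies}}\ \sup_{\mathcal P(\Sigma,\nu)}\ \sup_{g\in\C,\,|g|=1}\E\{\widehat\tau(g)-\tau(g)\}^2 .
\]

\section{Optimal design and estimation in IBDs}

\subsection{A weighted estimator and its finite-sample properties}

Let the columns of $Q_\omega$ be an orthonormal basis of the contrasts supported on $\omega$. Define
\[
G_\omega=Q_\omega(Q_\omega\tp\Sigma Q_\omega)^{-1}Q_\omega\tp,\qquad
\Lambda(\pi)=\sum_\omega\pi(\omega)G_\omega,\qquad V(\pi)=\Lambda(\pi)^{-1}-\Sigma ,
\]
with $G_\omega=0$ if $|\omega|=1$. We call $\pi$ connected if $\Lambda(\pi)$ is invertible on $\C$. The generalized least squares estimator is
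\begin{equation}\label{eq:gls}
\widehat\tau(g)=g\tp\widehat\mu,\qquad \widehat\mu=\frac1K\sum_{k=1}^KA_{R_k}\Yh_k,\qquad A_\omega=\Lambda(\pi)^{-1}G_\omega .
\end{equation}

\begin{theorem}\label{thm:gls}
For every connected IBD and every population, $\E\widehat\mu=P\mu$ and
\[
K\cov(\widehat\mu)=\sum_\omega\pi(\omega)(A_\omega-P)\Gamma(A_\omega-P)\tp+P\Delta P .
\]
If $P\Gamma P\preceq\Sigma$, then $K\cov(\widehat\mu)\preceq V(\pi)+P\Delta P$, with equality when $P\Gamma P=\Sigma$.
\end{theorem}

All proofs are in the Supplementary Material. A poor choice of $\Sigma$ costs precision but causes no bias. The term $-\Sigma$ in $V(\pi)$ is the finite-population correction. For a complete block design $V(\pi)=0$, so $V(\pi)$ is the cost of incompleteness.

\subsection{Determinantal designs}

Let $\sigma_j(h)$ be the $j$th elementary symmetric polynomial. For a nonnegative vector $h$, define
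\[
d(h,\lambda)=\sum_j\frac{h_j}{h_j+\lambda},\qquad
\lambda_s(h)=\inf\{\lambda>0:d(h,\lambda)\le s\},\qquad
\rho_s(h)=\frac{\sigma_s(h)}{\sigma_{s-1}(h)},
\]
with $0/0=0$ and $\lambda_0=\rho_0=\infty$. For the eigenvalues of $\Sigma$, the number $\lambda_s$ is the positive root of $d(h,\lambda)=s$. The two designs are
\[
\pi_{\rm V}(\omega)\propto|\omega|\det(Q_\omega\tp\Sigma Q_\omega)\,\lambda_s^{-|\omega|}\quad(\omega\neq\emptyset),\qquad
\pi_{\rm F}(\omega)\propto\det(Q_\omega\tp\Sigma Q_\omega)\quad(|\omega|=t),
\]
where an empty determinant is one.

To picture them, place treatment $z$ at the point $\Sigma^{1/2}e_z$. Two treatments are then far apart when their observed difference is highly variable. The design $\pi_{\rm F}$ replicates a subset in proportion to the squared volume of the simplex that it spans.

\begin{theorem}\label{thm:det}
\begin{enumerate}
\item The design $\pi_{\rm V}$ has mean block size $t$, and $V(\pi_{\rm V})=\lambda_sP$.
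\item We have $V(\pi_{\rm F})\preceq\rho_sP$, where
\[
\lambda_s\le\rho_s\le\min\{\lambda_{s-1},\lambda_s+h_1\},\qquad
\rho_s\le\min_{0\le r<s}\frac1{s-r}\sum_{j>r}h_j .
\]
\item If $\pi$ is connected and has mean block size at most $t$, then the largest eigenvalue of $V(\pi)$ is at least $\lambda_s$. Equality holds if and only if $V(\pi)=\lambda_sP$.
\end{enumerate}
\end{theorem}

Under heterogeneity, then, the appropriate notion of balance is that all normalized contrasts pay the same cost. Part (i) shows that such a design exists for every $\Sigma$. Part (ii) shows that the $t-2$ largest principal components of the heterogeneity can be arbitrarily large without making the cost large.

\subsection{Optimality among all strategies}

No adaptive design and no biased or nonlinear estimator improves on $\lambda_s$. We prove this uniformly in $T$, and also under the moment condition that Section~\ref{sec:adapt} uses.

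\begin{assumption}\label{as:mom}
For every $z$, $K^{-1}\sum_k\E\{\Yh_k(z)^4\mid z\in R_k\}\le B$.
\end{assumption}

By Jensen's inequality, it suffices that the block averages of $Y_i(z)^4$ have mean at most $B$.

\begin{theorem}\label{thm:lower}
Fix $t$. Consider any sequence of problems, in either setting, with $\max_z\Sigma_{zz}\le1$ and $K/T\to\infty$.
\begin{enumerate}
\item $K\mathcal R(\Sigma,\nu)\ge\lambda_s(h)+\nu-o(T)$.
\item For every $\zeta>0$ there is $B=B(t,\zeta)$ with the following property. If $K/(T\log T)\to\infty$, then $K$ times the minimax risk over the members of $\mathcal P(\Sigma,\nu)$ that satisfy Assumption~\ref{as:mom} is eventually at least $\lambda_s(h)+\nu-\zeta T$.
\end{enumerate}
\end{theorem}

Here and below $T$ may be bounded, in which case $o(T)$ means $o(1)$. When $T$ grows it is the natural scale, because each treatment appears in only $Kt/T$ blocks on average. For example, $\lambda_s$ has order $T$ if the $h_j$ are bounded away from zero.

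\begin{corollary}\label{cor:minimax}
Fix $T,t,\Sigma,\nu$ and let $K\to\infty$.
\begin{enumerate}
\item In setting {\rm(V)}, $K\mathcal R(\Sigma,\nu)\to\lambda_s+\nu$. The design $\pi_{\rm V}$, rounded to whole blocks, attains this limit with the estimator \eqref{eq:gls}.
\item In setting {\rm(F)}, all limit points of $K\mathcal R(\Sigma,\nu)$ lie in $[\lambda_s+\nu,\rho_s+\nu]$. The rounded design $\pi_{\rm F}$ achieves the upper bound.
\item In setting {\rm(F)}, restrict the strategies to those that give every block $t$ distinct treatments. Then the limit exists and equals $\lambda^{\rm F}+\nu$, where $\lambda^{\rm F}$ is the infimum of the largest eigenvalue of $V(\pi)$ over connected $\pi$ on sets of size $t$.
\end{enumerate}
\end{corollary}

Because $\rho_{s+1}\le\lambda_s$, the design $\pi_{\rm F}$ with $t+1$ treatments per block is asymptotically at least as good as every strategy with $t$, for the same $(\Sigma,\nu)$. With the same $t$, its excess over the optimum is at most $h_1/K$.

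\section{Design and inference when the heterogeneity is unknown}\label{sec:adapt}

\subsection{A two-wave design}\label{sec:alg}

If $K$ is much smaller than $T^2$, most pairs of treatments never share a block, and $\Gamma$ cannot be estimated entry by entry. It can be estimated well on average over the entries. That is not enough, because our criterion is sensitive to a single badly fitted treatment. The procedure below therefore fits a working matrix, tests the fit for each treatment, and gives separate replication to the few treatments that fail.

We rescale the outcomes so that Assumption~\ref{as:mom} holds with $B=1$. There are two tuning constants, $\zeta\in(0,1/2]$ and $\delta\in(0,1]$. Put
\[
\alpha=(T/K)^{1/2},\qquad\epsilon=(T/K)^{1/8},\qquad b=\max\{6\zeta^{-2},12(t+1)\}.
\]
Let $\mathcal K$ be the compact convex set of differences of two positive semidefinite $T\times T$ matrices with diagonal entries at most $2$.

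\paragraph{Step 1: first wave.}
Place each block independently in $I_1$, $I_2$ or $I_3$, with probabilities $\alpha$, $\alpha$ and $1-2\alpha$. Blocks in $I_1\cup I_2$ receive independent subsets $R_k\sim\pi_0$. In (F), $\pi_0$ is uniform on sets of size $t$. In (V), it includes each treatment independently with probability $1/T$. Write $p_{zz'}=\pr(z,z'\in R_k)$. For these blocks set $\widehat y_k(z)=\Yh_k(z)/p_{zz}$.

\paragraph{Step 2: fit.}
Let $\widetilde\mu_z$ be $(\alpha K)^{-1}\sum_{k\in I_1}\widehat y_k(z)$ truncated to $[-1,1]$, and let
\[
Z_{zz'}=\frac1{\alpha Kp_{zz'}}\sum_{k\in I_1}\Yh_k(z)\Yh_k(z')-\widetilde\mu_z\widetilde\mu_{z'} .
\]
Let $\widetilde\Gamma$ be the Frobenius projection of $Z$ on $\mathcal K$. Let $\Theta_\pm=f(\pm\widetilde\Gamma)$, where $f(x)=(x-\epsilon T)_+$ acts on eigenvalues. Let $\gamma_z$ be $Z_{zz}$ truncated to $[0,2]$, and let $r_z=\gamma_z-(\Theta_+-\Theta_-)_{zz}$. Writing $r_\pm$ for the positive and negative parts of $r$, define
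\[
\Sigma^\circ=\Theta_++\diag(r_+),\qquad N^\circ=\Theta_-+\diag(r_-),\qquad H=\Sigma^\circ-N^\circ .
\]

\paragraph{Step 3: working design.}
Let $\cT=\{z:\Sigma^\circ_{zz}\le b\}$ and $\widehat\Sigma=\Sigma^\circ_{\cT\cT}+\delta I$, with eigenvalues $\widehat h$. For $\omega\subseteq\cT$ define
\begin{align*}
\text{(F):}&\quad\widehat\rho=\rho_t(\widehat h),&&\widehat\pi(\omega)\propto\det(\widehat\Sigma_{\omega\omega})\,\I[|\omega|=t];\\
\text{(V):}&\quad\widehat\rho=\lambda_s(\widehat h_2,\widehat h_3,\dots),&&\widehat\pi(\omega)\propto\det(\widehat\Sigma_{\omega\omega})\,\widehat\rho^{\,-|\omega|}.
\end{align*}
Let $\Gh_\omega=(\widehat\Sigma_{\omega\omega})^{-1}$, and let $M$ be the inverse of $\sum_\omega\widehat\pi(\omega)\Gh_\omega$ on $\mathbb R^{\cT}$. These matrices are padded with zeros to size $T\times T$. Lemma~\ref{lem:det} gives $M$ in closed form.

\paragraph{Step 4: test.}
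For $z\in\cT$ compute
\[
\widehat F_z=\frac{1-\alpha}{\alpha K}\sum_{k\in I_2:\,R_k\subseteq\cT}\frac{\widehat\pi(R_k)}{\pi_0(R_k)}
\Big[\{e_z\tp\Gh_{R_k}(\Yh_k-\widetilde\mu)\}^2-(\Gh_{R_k}H\Gh_{R_k})_{zz}\Big].
\]
Let $\cU=\{z\in\cT:T\widehat F_z\le\zeta\}$, let $\cU^c$ be its complement in $\{1,\dots,T\}$, and let $D$ be the coordinate projection on $\cU$.

\paragraph{Step 5: second wave.}
Treat the blocks in $I_3$ independently, as follows.
\begin{itemize}
\item With probability $1-\zeta$, draw $R_k\sim\widehat\pi$ and set $A_k=DM\Gh_{R_k}/(1-\zeta)$.
\item Otherwise, assign a uniformly chosen $z\in\cU^c$ and set $A_k=|\cU^c|e_ze_z\tp/\zeta$. If $\cU^c$ is empty, set $A_k=0$. In (F), fill the remaining plots with other treatments in any way.
\end{itemize}
Set $\widehat y_k=\widetilde\mu+A_k(\Yh_k-\widetilde\mu)$. The final estimator is $\widehat\tau_{\rm 2w}(g)=K^{-1}\sum_{k=1}^Kg\tp\widehat y_k$.

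\medskip
No step enumerates the treatment subsets. Step 2 is a convex program, and $\widehat\pi$ can be sampled in polynomial time (Kulesza and Taskar, 2012).

\subsection{The variance of the two-wave estimator}

Let $h^+(\Gamma)$ be the vector of positive parts of the eigenvalues of $P\Gamma P$ on $\C$. Write $\phi=\lambda_s$ in setting (V) and $\phi=\rho_s$ in setting (F).

\begin{theorem}\label{thm:adapt}
There is an absolute constant $C_0$ with the following property. For every $t$ and $\zeta$ there are $\delta$ and $L_0$ such that, for all $T>t$ and $K\ge L_0T$:
\begin{enumerate}
\item the two-wave design is a strategy in the sense of Section~\ref{sec:designs}, and $\widehat\tau_{\rm 2w}(g)$ is unbiased for every population;
\item under Assumption~\ref{as:mom} with $B=1$, every $g\in\C$ with $|g|=1$ satisfies
\[
K\var\{\widehat\tau_{\rm 2w}(g)\}\le\phi\{h^+(\Gamma)\}+g\tp\Delta g+C_0\zeta T .
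\]
\end{enumerate}
\end{theorem}

On $\mathcal P(\Sigma,\nu)$ we have $h^+(\Gamma)\le h$ coordinatewise, so the bound is at most $\phi(h)+\nu+C_0\zeta T$. One procedure therefore attains the bounds of Corollary~\ref{cor:minimax}(i) and (ii) for all $(\Sigma,\nu)$ at once, up to an arbitrarily small multiple of $T$. Theorem~\ref{thm:lower}(ii) shows that the moment condition does not make the problem appreciably easier. No rank, sparsity or eigenvalue condition is imposed on $\Gamma$. When $\lambda_s$ has order $T$, the optimal variance has order $T/K$, so the condition that $K/T$ be large asks only that this variance be small.

\subsection{Estimation of the sampling variance}

Let $\nu$ be any known upper bound for $g\tp\Delta g$. When $B=1$, the value $\nu=2$ is always valid. Define
\[
\widehat v(g)=\Big[\frac1K\sum_{k\in I_3}\{g\tp(\widehat y_k-\widetilde\mu)\}^2-g\tp Hg+\nu+\zeta T\Big]_+ ,
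\]
and let $z_{\beta/2}$ be the upper $\beta/2$ quantile of the standard normal distribution.

\begin{theorem}\label{thm:ci}
Fix $t,\zeta,\delta$ as in Theorem~\ref{thm:adapt}. Consider any sequence of populations and unit contrasts for which $K/T\to\infty$ and Assumption~\ref{as:mom} holds with $B=1$. Then
\[
\liminf\ \pr\Big[|\widehat\tau_{\rm 2w}(g)-\tau(g)|\le z_{\beta/2}\{\widehat v(g)/K\}^{1/2}\Big]\ge1-\beta .
\]
Moreover, $\widehat v(g)\le\phi\{h^+(\Gamma)\}+\nu+C_0\zeta T$ with probability tending to one.
\end{theorem}

The gain in precision thus appears in the reported interval, although both the design and the weights were chosen from the data.

\section{BIBD: Illustration and comparisons}

\subsection{When balance is optimal}

If $\Sigma$ is a multiple of $P$, then $\Lambda(\pi)$ depends on a design with block size $t$ only through its pairwise concurrences. Every BIBD is then equivalent to $\pi_{\rm F}$, and \eqref{eq:gls} is the adjusted estimator of Koo and Pashley (2024).

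\begin{corollary}\label{cor:bibd}
Fix $T$ and $t$, and let $K\to\infty$.
\begin{enumerate}
\item If $\Sigma=h_1P$, a BIBD with the adjusted estimator is asymptotically minimax among all strategies, in both settings, and $K\mathcal R(\Sigma,\nu)\to h_1(T-t)/(t-1)+\nu$.
\item Let $t\ge3$, $\nu=0$ and $\Sigma=P+cPe_1e_1\tp P$ with $c>0$. Then $\rho_s\le(T-2)/(t-2)$ for all $c$. For a BIBD with any estimator, the lower limit of $K$ times the worst-case risk is at least $(1-t/T)h_1$, which tends to infinity with $c$.
\end{enumerate}
\end{corollary}

Part (i) is a model-free form of the classical E-optimality theorem. Part (ii) shows that a better analysis cannot always make up for a balanced design.

\subsection{Determinantal vs balanced designs}

For a BIBD, consider $K$ times the variance, averaged over an orthonormal basis of contrasts. For the adjusted estimator, Theorem~\ref{thm:gls} gives
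\[
\frac{T-t}{t-1}\cdot\frac{\tr(P\Gamma)}{T-1}+\frac{\tr(P\Delta)}{T-1}.
\]
When all $S_k=0$, $K$ times the Horvitz--Thompson covariance is $(T-t)\{T\diag(S)-S\}/\{t(T-1)\}$ (Koo and Pashley, 2024, Theorem 3.1). Its average is at least $(T-t)(T-2)\tr(PS)/\{t(T-1)^2\}$. Both estimators therefore pay for the whole trace of the heterogeneity, whereas the bound in Theorem~\ref{thm:det}(ii) omits the leading eigenvalues.

As an example, take a $2^4$ factorial with $t=4$ and $S_k=0$. Suppose that two main effects vary strongly across sites, so that $\Sigma=PSP$ has eigenvalues $(100,100,1,\dots,1)$. Then $\lambda_3=10$, because $200/110+13/11=3$, and $\rho_3=145886/12678$. Table~\ref{tab:ex} gives the comparison.

\begin{table}[ht]
\centering
\caption{Limit of $K$ times the largest variance of a unit contrast in the example.}\label{tab:ex}
\begin{tabular}{ll|c}
Design&Estimator&Value\\\hline
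BIBD&Adjusted&at least $56.8$\\
BIBD&Horvitz--Thompson&at least $39.7$\\
$\pi_{\rm F}$, four treatments in every block&\eqref{eq:gls}&at most $11.6$\\
$\pi_{\rm V}$, four treatments on average&\eqref{eq:gls}&$10$\\\hline
\multicolumn{2}{l|}{Minimax lower bound}&$10$
\end{tabular}
\end{table}

\section{Discussion}

The precision lost to incomplete blocks is governed by the spectrum of the effect heterogeneity, and determinantal designs take over the role that BIBDs play under the additive model. Several questions remain open. Our criterion protects all contrasts equally, and an experimenter who wants only a few of them may do better with another design. With a fixed block size, we give the exact constant only as an optimization problem, and the closed form brackets it. The bracket can be wide for small $t$ when a few eigenvalues dominate.

Finally, Theorem~\ref{thm:adapt} fixes $t$, and its error is additive on the scale $T$. We have not optimized $L_0$, and the value implied by the proof is large. It would be useful to find the best rate at which a design can be learned, and to study simpler pilots for experiments with few sites.

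\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Aggarwal, O. P. (1959). Bayes and minimax procedures in sampling from finite and infinite populations, I. \emph{Ann. Math. Statist.} 30.

Bickel, P. J. and Lehmann, E. L. (1981). A minimax property of the sample mean in finite populations. \emph{Ann. Statist.} 9.

Bjermo, J. and Miller, F. (2026). Algorithms for optimizing model-based incomplete block designs. arXiv:2608.27056.

Cowen-Breen, C., Agarwal, A., Bates, S., Cohen, W. W., Eisenstein, J., Globerson, A. and Fisch, A. (2026). Multiple-prediction-powered inference. arXiv:2603.27414.

Croci, M., Willcox, K. E. and Wright, S. J. (2023). Multi-output multilevel best linear unbiased estimators via semidefinite programming. arXiv:2301.07831.

Dai, J., Gradu, P. and Harshaw, C. (2023). Clip-OGD: An experimental design for adaptive Neyman allocation in sequential experiments. \emph{NeurIPS}.

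Darroch, J. N. (1964). On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.} 35.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~1.

Derezi\'nski, M., Clarkson, K. L., Mahoney, M. W. and Warmuth, M. K. (2019). Minimax experimental design: Bridging the gap between statistical and worst-case approaches to least squares regression. arXiv:1902.00995.

Deshpande, A., Rademacher, L., Vempala, S. and Wang, G. (2006). Matrix approximation and projective clustering via volume sampling. \emph{Theory Comput.} 2.

Gu\'edon, O. and Vershynin, R. (2016). Community detection in sparse networks via Grothendieck's inequality. \emph{Probab. Theory Related Fields} 165.

Guruswami, V. and Sinop, A. K. (2012). Optimal column-based low-rank matrix reconstruction. \emph{SODA}.

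Hahn, J., Hirano, K. and Karlan, D. (2011). Adaptive experimental design using the propensity score. \emph{J. Bus. Econom. Statist.} 29.

Hooper, P. M. (1989). Minimaxity of randomized optimal designs. \emph{Ann. Statist.} 17.

Hull, P. (2026). Robust experimental design and estimation with bounded potential outcomes. arXiv:2608.09812.

Kandiros, V., Harshaw, C. and S\"avje, F. (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

Karwa, V. and Airoldi, E. M. (2026). Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560.

Kiefer, J. (1975). Construction and optimality of generalized Youden designs. In \emph{A Survey of Statistical Design and Linear Models}.

Koo, T. and Pashley, N. E. (2024). Design-based causal inference for incomplete block designs. arXiv:2405.19312.

Kulesza, A. and Taskar, B. (2012). Determinantal point processes for machine learning. \emph{Found. Trends Mach. Learn.} 5.

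Li, K.-C. (1983). Minimaxity for randomized designs: Some general results. \emph{Ann. Statist.} 11.

Li, X. and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. \emph{J. Amer. Statist. Assoc.} 112.

Loonis, V. and Mary, X. (2019). Determinantal sampling designs. \emph{J. Statist. Plann. Inference} 199.

Mote, V. L. (1958). On a minimax property of a balanced incomplete block design. \emph{Ann. Math. Statist.} 29.

Mutn\'y, M., Derezi\'nski, M. and Krause, A. (2020). Convergence analysis of block coordinate algorithms with determinantal sampling. \emph{AISTATS}; arXiv:1910.11561.

Rodomanov, A. and Kropotov, D. (2020). A randomized coordinate descent method with volume sampling. \emph{SIAM J. Optim.} 30.

Schaden, D. and Ullmann, E. (2020). On multilevel best linear unbiased estimators. \emph{SIAM/ASA J. Uncertain. Quantif.} 8.

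Sudijono, T., Dobriban, E. and Tchetgen Tchetgen, E. (2026). Sharp minimax theory for randomized experiments. arXiv:2608.13822.

Wu, C.-F. (1981). On the robustness and efficiency of some randomized designs. \emph{Ann. Statist.} 9.

Yates, F. (1936). Incomplete randomized blocks. \emph{Ann. Eugenics} 7.
\par}

\newpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\Large\bf Supplementary Material}\end{center}

Section~\ref{app:useful} collects algebraic facts. Section~\ref{app:proofs} proves the results of the main text. Section~\ref{app:lemmas} proves two lemmas needed for Theorem~\ref{thm:adapt}.

\section{Useful expressions}\label{app:useful}

\subsection{Elementary symmetric polynomials}

Write $h_{-i}$ for $h$ with its $i$th entry removed. In the next lemma, the comparison of $\rho_s$ with $\lambda_s$ and $\lambda_{s-1}$ is a form of the rule of Darroch (1964), and the bound by a tail sum appears in Guruswami and Sinop (2012).

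\begin{lemma}\label{lem:sym}
Let $s\ge1$ be an integer, and let $h_1\ge\dots\ge h_n>0$ with $n>s$.
\begin{enumerate}
\item $0\le\partial\rho_s/\partial h_i\le1$ and $\rho_s(h_{-i})\le\rho_s(h)\le\rho_{s-1}(h_{-i})$.
\item $\sigma_s(h)/\sigma_{s-1}(h_{-i})=h_i+\rho_s(h_{-i})\ge\rho_s(h)$.
\item $\lambda_s\le\rho_s\le\min\{\lambda_{s-1},\lambda_s+h_1\}$, and $\rho_s\le(s-r)^{-1}\sum_{j>r}h_j$ for $0\le r<s$.
\item For every nonnegative vector $h$ and real $x>0$, $\lambda_x(h)\le\sum_jh_j/x$. On $x\ge1/2$, the function $x\mapsto\lambda_x(h)$ has Lipschitz constant at most $16\sum_jh_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_j=\sigma_j(h_{-i})$, with $a_{-1}=0$. Then $\rho_s(h)=(a_s+h_ia_{s-1})/(a_{s-1}+h_ia_{s-2})$. Its derivative in $h_i$ is $(a_{s-1}^2-a_sa_{s-2})/(a_{s-1}+h_ia_{s-2})^2$, which lies in $[0,1]$ by Newton's inequality. The limits $h_i\to0$ and $h_i\to\infty$ give (i). Part (ii) follows from $a_{s-1}\le\sigma_{s-1}(h)$.

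The identity $j\sigma_j(h)=\sum_ih_i\sigma_{j-1}(h_{-i})$ and (ii) give
\[
j=\sum_i\frac{h_i}{h_i+\rho_j(h_{-i})}.
\]
Taking $j=s$ and $j=s-1$ and using (i), we get $s-1\le d(h,\rho_s)\le s$. Hence $\lambda_s\le\rho_s\le\lambda_{s-1}$. The case $j=s$ also shows that $\rho_s(h_{-i})\le\lambda_s$ for some $i$, so $\rho_s\le\lambda_s+h_1$ by (ii). For the tail bound, apply (i) $r$ times and use $j\sigma_j\le\sigma_1\sigma_{j-1}$.

The first claim in (iv) follows from $d(h,\lambda)\le\sum_jh_j/\lambda$. Since $d$ is convex and nonincreasing in $\lambda$, the function $x\mapsto\lambda_x$ is convex and nonincreasing. Its slope beyond $1/2$ is therefore at most $4\lambda_{1/4}$ in absolute value.
\end{proof}

By (i) and (iii), $\rho_s$ is continuous on nonnegative vectors. Both $\rho_s$ and $\lambda_s$ are nondecreasing in each coordinate and are unchanged when zeros are appended.

\subsection{Determinantal expectations}

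Let $\mathcal V$ be $\mathbb R^n$ or $\C$. Let $\Sigma$ be positive definite on $\mathcal V$, with eigenvalues $h_i$ and orthonormal eigenvectors $q_i$. Let $Q_\omega$ be an orthonormal basis of the vectors in $\mathcal V$ supported on $\omega$, let $j(\omega)$ be its number of columns, and define $G_\omega$ as in the main text. Put $w(\omega)=\det(Q_\omega\tp\Sigma Q_\omega)$ if $\mathcal V=\mathbb R^n$. If $\mathcal V=\C$, multiply this weight by $|\omega|/T$.

\begin{lemma}\label{lem:det}
\begin{enumerate}
\item If $\pi(\omega)\propto w(\omega)\I[j(\omega)=j]$ with $1\le j<\dim\mathcal V$, the normalizing sum is $\sigma_j(h)$, and
$(\E_\pi G_\omega)^{-1}=\Sigma+\sum_i\rho_j(h_{-i})q_iq_i\tp$.
\item If $\pi(\omega)\propto w(\omega)\lambda^{-j(\omega)}$ with $\lambda>0$, then $(\E_\pi G_\omega)^{-1}=\Sigma+\lambda I$ on $\mathcal V$. Also, $j(\omega)$ is distributed as a sum of independent Bernoulli variables with means $h_i/(h_i+\lambda)$.
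\end{enumerate}
\end{lemma}

For $\mathcal V=\mathbb R^n$, the two expectations are those of Rodomanov and Kropotov (2020) and Mutn\'y et al.\ (2020). We give a proof that also covers contrasts.

\begin{proof}
We claim that $\sum_{j(\omega)=j}w(\omega)=\sigma_j(h)$. For $\mathbb R^n$ this is the formula for the sum of the principal minors. For $\C$, apply that formula to the minors of order $j+1$ of $\Sigma+c\one\one\tp/T$. Their sum is $\sigma_{j+1}(h)+c\sigma_j(h)$. In the basis $(|\omega|^{-1/2}\one_\omega,Q_\omega)$, the coefficient of $c$ in the minor indexed by $\omega$ is seen to be $w(\omega)$. This proves the claim.

Differentiating the claim with respect to $\Sigma$, among symmetric operators on $\mathcal V$, gives
\[
\sum_{j(\omega)=j}w(\omega)G_\omega=\sum_i\sigma_{j-1}(h_{-i})q_iq_i\tp .
\]
Part (i) follows from Lemma~\ref{lem:sym}(ii). For (ii), multiply both identities by $\lambda^{-j}$, sum over $j$, and use $\sum_jx^j\sigma_j(h)=\prod_i(1+xh_i)$. The same product gives the generating function of $j(\omega)$.
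\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:gls}}

Let $\bar y_\omega$ be the average of $y_k$ over the blocks with $R_k=\omega$. Given the first stage, $\widehat\mu$ has mean $\sum_\omega\pi(\omega)A_\omega\bar y_\omega$. Since $\sum_\omega\pi(\omega)A_\omega=P$, we get $\E\widehat\mu=P\mu$. Under complete randomization,
\[
K\cov(\bar y_\omega,\bar y_{\omega'})=\{\I[\omega=\omega']/\pi(\omega)-1\}S
\]
(Li and Ding, 2017, Theorem 3). So $K$ times the covariance of the conditional mean is $\sum_\omega\pi(\omega)A_\omega SA_\omega\tp-PSP$. Also, $K$ times the mean of the conditional covariance is $\sum_\omega\pi(\omega)A_\omega\Delta A_\omega\tp$. Adding these gives the formula.

Because $A_\omega=A_\omega P$, the first term of the formula is monotone in $P\Gamma P$. At $P\Gamma P=\Sigma$ it equals $\Lambda(\pi)^{-1}-\Sigma$, since $G_\omega\Sigma G_\omega=G_\omega$. \qed

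\subsection{Proof of Theorem~\ref{thm:det}}

Apply Lemma~\ref{lem:det} with $\mathcal V=\C$, so that $j(\omega)=|\omega|-1$. Part (i) follows from Lemma~\ref{lem:det}(ii) and $d(h,\lambda_s)=s$. Part (ii) follows from Lemma~\ref{lem:det}(i) and Lemma~\ref{lem:sym}.

Part (iii) is a weighted version of the trace argument of Kiefer (1975). Since $\tr(\Sigma G_\omega)=|\omega|-1$,
\[
\tr\{\Sigma\Lambda(\pi)\}\le s=\tr\{\Sigma(\Sigma+\lambda_sP)^{-1}\}.
\]
If $V(\pi)\preceq\lambda_sP$, then $\Lambda(\pi)\succeq(\Sigma+\lambda_sP)^{-1}$. The trace inequality forces these two matrices to be equal. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

The assumptions give $\tr\Sigma\le T$ and $\nu\le2$. Put $\Psi=\Sigma-\nu P\succeq0$, and note that $\Psi_{zz}+\nu=\Sigma_{zz}+\nu/T\le2$.

\paragraph{A prior.}
Fix $a\in(0,1)$ and $c_1,c_2>0$. For unit $i$ in block $k$, let
\[
Y_i=\sqrt a\,\big\{\sqrt{c_1}\,\xi_0+\Psi^{1/2}\xi_k+(\sqrt{c_2}\,\xi'_k+\sqrt{m_k\nu}\,\xi''_i)\one\big\}.
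\]
Here $\xi_0,\xi_k\in\mathbb R^T$ and $\xi_k',\xi_i''\in\mathbb R$ together form a standard normal vector $\xi$. Then $PSP=a\Psi^{1/2}W\Psi^{1/2}$, where $W$ is the sample covariance of $\xi_1,\dots,\xi_K$. By Davidson and Szarek (2001, Theorem II.13),
\[
\pr\big\{\|W\|^{1/2}>1+(\sqrt T+x)/\sqrt{K-1}\big\}\le e^{-x^2/2}\qquad(x>0).
\]
Each $S_k$ is a multiple of $\one\one\tp$. Hence $P\Delta P=a\nu XP$, where the scalar $X$ has mean one and variance at most $2/K$. It follows that the population lies in $\mathcal P(\Sigma,\nu)$ with probability tending to one, uniformly in $c_1$ and $c_2$.

\paragraph{The posterior variance.}
Fix a strategy, and let the data include its seed. Given the seed, whether the strategy follows a given sequence of assignments is determined by the outcomes along that sequence. The posterior of $\xi$ is therefore the normal distribution conditioned on the observed linear forms. For $g\in\C$ we have $\tau(g)=\sqrt a\,\ell(\xi)$, where $\ell(\xi)=g\tp(\sqrt{c_1}\xi_0+K^{-1}\sum_k\Psi^{1/2}\xi_k)$. So $\tau(g)$ has a normal posterior, with variance
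\begin{equation}\label{eq:postvar}
v(g)=a\max_{\dot\xi}\{2\ell(\dot\xi)-|\dot\xi|^2\}.
\end{equation}
The maximum is over the directions $\dot\xi$ that change no observed outcome.

Suppose that block $k$ received the treatments $\omega_k$, with $f_{kz}\ge1$ plots on $z\in\omega_k$. Let $N_k$ be diagonal, with entries $\nu/f_{kz}$ on $\omega_k$ and zero elsewhere. Put $\Sigma_k=\Psi+N_k$, which is positive definite on the contrasts supported on $\omega_k$. Let $G_k$ be $G_{\omega_k}$ with $\Sigma_k$ in place of $\Sigma$. Fix $u\in\C$ and put $x_k=G_ku$. The vector $u-\Sigma_kx_k$ is orthogonal to the contrasts supported on $\omega_k$, so it takes a constant value $\gamma_k(u)$ on $\omega_k$. If $\omega_k$ is empty, put $G_k=0$ and $\gamma_k=0$.

Let $K\dot\xi$ have the components
\[
\xi_0:\ \frac{u-\Psi g}{\sqrt{c_1}},\qquad
\xi_k:\ \Psi^{1/2}(g-x_k),\qquad
\xi_k':\ -\frac{\gamma_k(u)}{\sqrt{c_2}},\qquad
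\xi_i'':\ -\sqrt{\frac{\nu}{m_k}}\,\frac{x_{kz}}{f_{kz}} .
\]
The last applies to a unit of block $k$ that received $z$, and is zero for an untreated unit. An observed outcome then changes by a multiple of $(u-\Sigma_kx_k)_z-\gamma_k(u)=0$. The components $\xi''_i$ in block $k$ have sum of squares $x_k\tp N_kx_k$, and $x_k\tp\Sigma_kx_k=u\tp G_ku$. When we substitute in \eqref{eq:postvar}, the terms $g\tp\Psi x_k$ cancel, and we obtain
\begin{equation}\label{eq:path}
\frac{Kv(g)}a\ge2g\tp u-g\tp\Psi g-\frac1K\sum_k\Big\{u\tp G_ku+\frac{\gamma_k(u)^2}{c_2}\Big\}-\frac{|u-\Psi g|^2}{Kc_1}.
\end{equation}
This holds for every realization of the data.

\paragraph{Averaging over contrasts.}
Let $q_j$ be the eigenvectors of $\Sigma$ on $\C$, and let $\lambda>0$. Take
\[
u_j=\sqrt{h_j}\,q_j,\qquad g_j=u_j/(h_j+\lambda),\qquad w=\sum_j|g_j|^2 .
\]
Then $u_j-\Psi g_j=(\lambda+\nu)g_j$ and $\sum_j(2g_j\tp u_j-g_j\tp\Psi g_j)=d(h,\lambda)+(\lambda+\nu)w$.

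Since $\Sigma_k\succeq N_k$, we have $\nu(G_k)_{zz}\le f_{kz}$. For nonempty $\omega_k$, therefore,
\[
\sum_ju_j\tp G_ku_j=\tr(\Sigma G_k)=|\omega_k|-1+\sum_{z\in\omega_k}\nu(1-f_{kz}^{-1})(G_k)_{zz}\le t_k-1 .
\]
Next, $\gamma_k(u)=p\tp u$, where $p=e_z-G_k\Sigma_ke_z$ for any $z\in\omega_k$. This vector is supported on $\omega_k$, and $p\tp\Sigma_kp\le(\Sigma_k)_{zz}\le2$. Hence
\[
\sum_j\gamma_k(u_j)^2=p\tp\Sigma p\le p\tp\Psi p+\nu|p|^2\le t_k\,p\tp\Sigma_kp\le2t_k .
\]
Both bounds are trivial for empty $\omega_k$. Summing \eqref{eq:path} over $j$ gives
\begin{equation}\label{eq:sum}
\frac Ka\sum_jv(g_j)\ge w\Big\{\lambda+\nu-\frac{(\lambda+\nu)^2}{Kc_1}\Big\}+d(h,\lambda)-\frac1K\sum_k\Big(t_k-1+\frac{2t_k}{c_2}\Big).
\end{equation}

\paragraph{Restricting to the class.}
Let $\mathcal E$ be the event that the population belongs to the class under study, and let $\mathcal R_0$ be the worst-case risk of the strategy on that class. Put
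\[
p_0=\pr(\mathcal E^c\mid\text{data}),\qquad\chi=(1-\sqrt{3p_0})_+,\qquad\bar\chi=\E\chi\ge1-\{3\,\pr(\mathcal E^c)\}^{1/2}.
\]
Given the data, $|\widehat\tau(g)-\tau(g)|$ is stochastically at least $v(g)^{1/2}|U|$, with $U$ standard normal. Therefore
\[
\E[\{\widehat\tau(g)-\tau(g)\}^2\I_{\mathcal E}\mid\text{data}]\ge v(g)\int_0^\infty2x\{\pr(|U|>x)-p_0\}_+\,dx\ge\chi\,v(g).
\]
For the last step, the integral is the second moment of $U$ after a tail of probability $p_0$ is removed. That tail contributes at most $\sqrt{3p_0}$, by the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{eq:trunc}
\mathcal R_0|g|^2\ge\E\{\chi\,v(g)\}.
\end{equation}

Let $s'=(s+2t/c_2)/\bar\chi$, and suppose that $s'<s+1$. Since $s+1\le T-1$, the number $\lambda=\lambda_{s'}(h)$ is positive and $d(h,\lambda)=s'$. Multiply \eqref{eq:sum} by $\chi\in[0,1]$ and take expectations. The final average in \eqref{eq:sum} is nonnegative, and its mean is at most $s+2t/c_2=\bar\chi\,d(h,\lambda)$. With \eqref{eq:trunc} and Lemma~\ref{lem:sym}(iv), this gives
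\begin{equation}\label{eq:final}
K\mathcal R_0\ge a\bar\chi\Big\{\lambda_s+\nu-16T(s'-s)-\frac{(T+2)^2}{Kc_1}\Big\}.
\end{equation}
For (i), take $c_1=1$. Then $\bar\chi\to1$ uniformly over strategies, and we let $c_2\to\infty$ and $a\to1$.

For (ii), take $c_1=1/\log T$. For $x\ge2$,
\[
\pr\big(\max_z|\sqrt{c_1}\xi_{0z}|>x\big)\le2T^{1-x^2/2}\le2\cdot3^{1-x^2/2}.
\]
Condition on a value of $\xi_0$ outside this event. The mean of $Y_i(z)$ over any $m_k$ units of block $k$ is then normal, with absolute mean at most $x$ and variance at most $c_2+2$. So the $K$ terms in Assumption~\ref{as:mom} are independent, with second moments bounded in terms of $x$ and $c_2$. By Chebyshev's inequality and a union bound over $z$, the assumption fails for a suitable $B=B(x,c_2)$ with probability $O(T/K)$. Now choose $x$ and $c_2$ large and $a$ near one, depending only on $t$ and $\zeta$. The last term in \eqref{eq:final} is $o(T)$, and (ii) follows. \qed

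\subsection{Proofs of Corollaries~\ref{cor:minimax} and~\ref{cor:bibd}}

For the upper bounds in Corollary~\ref{cor:minimax}, round each $K\pi(\omega)$ down. Give each remaining block one treatment in (V), or any $t$ treatments in (F). The budget is respected and the matrix $\Lambda$ converges, so Theorems~\ref{thm:gls} and~\ref{thm:det} apply. The lower bounds in (i) and (ii) follow from Theorem~\ref{thm:lower} after rescaling.

For the lower bound in (iii), note that $G_k=G_{\omega_k}$ when all $f_{kz}=1$. Hence $\E(\chi K^{-1}\sum_kG_k)/\bar\chi=\Lambda(\bar\pi)$ for some distribution $\bar\pi$ on sets of size $t$. Let $0<\lambda<\lambda^{\rm F}$. Then $\Lambda(\bar\pi)\succeq(\Sigma+\lambda P)^{-1}$ is impossible. So there is a unit contrast $g$ such that $u=(\Sigma+\lambda P)g$ satisfies $u\tp\Lambda(\bar\pi)u\le g\tp u$. By \eqref{eq:path} and \eqref{eq:trunc} with $c_1=1$,
\[
K\mathcal R_0\ge a\bar\chi(\lambda+\nu)-O(1/c_2)-O(1/K).
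\]
Let $K\to\infty$, and then let $c_2\to\infty$, $a\to1$ and $\lambda\to\lambda^{\rm F}$.

For Corollary~\ref{cor:bibd}(i), a BIBD has $\Lambda=(t-1)P/\{(T-1)h_1\}$. Thus $V=h_1(T-t)P/(t-1)=\lambda_sP$, and Theorems~\ref{thm:gls} and~\ref{thm:lower} apply.

In Corollary~\ref{cor:bibd}(ii) we have $h_2=\dots=h_{T-1}=1$, so the bound on $\rho_s$ is Theorem~\ref{thm:det}(ii) with $r=1$. For the lower bound, take $g=Pe_1/|Pe_1|$ and $u=\Sigma g=h_1g$ in \eqref{eq:path}. Then $2g\tp u-g\tp\Psi g=h_1$. Moreover, $u\tp G_ku\le h_1$ for every block, and $G_ku=0$ unless $1\in\omega_k$. In a BIBD, treatment $1$ appears in a fraction $t/T$ of the blocks. Apply \eqref{eq:trunc} and take the same limits. \qed

\subsection{Proof of Theorem~\ref{thm:adapt}}

In this proof and the next, $C$ denotes a constant that depends only on $t,\zeta,\delta$. Limits are taken as $K/T\to\infty$, uniformly in $T$, the population and $g$. We write $o_1(T)$ for a random variable whose expected absolute value is $o(T)$.

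Under Assumption~\ref{as:mom} with $B=1$, we have $|\mu_z|\le1$. Also, $(S_k)_{zz}/m_k\le2\var\{\Yh_k(z)\mid z\in R_k\}$, because $n_k\ge2m_k$. Hence both terms of
\[
\Gamma=\Big\{S+\frac1K\sum_k\frac{\diag(S_k)}{m_k}\Big\}-\frac1K\sum_k\frac{S_k}{n_k}
\]
have diagonal entries at most $2$. So $\Gamma\in\mathcal K$, $|\Gamma_{zz'}|\le4$, $\Gamma_{zz}\in[0,2]$ and $\Delta\preceq2I$. The positive part $\Gamma_+$ has trace at most $2T$, and $\phi\{h^+(\Gamma)\}\le2T$.

For a set $J$ of blocks, define
\[
S^J=\frac1K\sum_{k\in J}(y_k-\widetilde\mu)(y_k-\widetilde\mu)\tp,\qquad\Gamma^J=S^J+\frac1K\sum_{k\in J}\Delta_k .
\]
The entries of $\Gamma^J$ are at most $4$ in absolute value. The next two lemmas are proved in Section~\ref{app:lemmas}.

\begin{lemma}\label{lem:pilot}
For all data, $\tr\Sigma^\circ\le6T$. Under Assumption~\ref{as:mom} with $B=1$, and for $J=I_3$ or $J=I_2\cup I_3$, each of the following is $o_1(T)$:
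\begin{gather*}
\|H-\Gamma\|_F,\qquad\sum_z|H_{zz}-\Gamma_{zz}|,\qquad\|\Sigma^\circ-\Gamma_+\|_F,\qquad(\tr\Sigma^\circ-\tr\Gamma_+)_+,\\
\|S^J-S\|_F,\qquad\|\Gamma^J-\Gamma\|_F,\qquad\sum_z|\Gamma^J_{zz}-\Gamma_{zz}| .
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:cont}
There are $\delta,\eta_0\in(0,1]$, depending only on $t$ and $\zeta$, with the following property. Let $x,x'\in[0,\infty)^{T-1}$ have sums at most $6T$. If $\max_j|x_j'-x_j|\le\eta_0T$ and $\sum_jx_j'\le\sum_jx_j+\eta_0T$, then $\phi(x'+\delta\one)\le\phi(x)+\zeta T$.
\end{lemma}

We take $\delta$ from Lemma~\ref{lem:cont}.

\paragraph{Feasibility and unbiasedness.}
At most $6T/b$ treatments lie outside $\cT$. If $T<b/6$ there are none, and otherwise $|\cT|\ge T/2\ge t+1$. In both cases $|\cT|\ge\max\{T/2,t+1\}$, so Step 3 is well defined.

In (V), a first-wave block has $\E t_k\le2\le t$. By Lemma~\ref{lem:det}(ii), a draw from $\widehat\pi$ has
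\[
\E\max(1,|\omega|)\le1+\sum_{j\ge2}\frac{\widehat h_j}{\widehat h_j+\widehat\rho}=t .
\]
So the budget holds. Given $I_1,I_2,I_3$, the first-wave vectors $\widehat y_k$ are independent with means $y_k$. Given the first wave, $\E A_k=D+(I-D)=I$, so the same is true in the second wave. This proves (i).

\paragraph{Properties of the working design.}
Lemmas~\ref{lem:sym} and~\ref{lem:det} show that, on $\mathbb R^\cT$,
\begin{equation}\label{eq:M}
M=\widehat\rho I+R,\qquad0\preceq R\preceq\widehat\Sigma,\qquad R\widehat\Sigma=\widehat\Sigma R,\qquad\widehat\rho\le\tr\widehat\Sigma\le7T .
\end{equation}
Consequently $\|M\|\le14T$ and $|Re_z|\le|\widehat\Sigma e_z|\le C\sqrt T$. Also $\|\Gh_\omega\|\le1/\delta$.

Hadamard's inequality gives $\det\widehat\Sigma_{\omega\omega}\le(b+1)^{|\omega|}$. In (F), $\sigma_t(\widehat h)\ge\delta^t\binom{|\cT|}t\ge T^t/C$. In (V), $\widehat\rho\ge\delta(|\cT|-t)/s\ge T/C$, and the normalizing sum is at least one. So $\widehat\pi(\omega)\le(C/T)^{|\omega|}$ in both settings. The distribution $\pi_0$ satisfies the same bound, and $\pi_0(\omega)\ge T^{-|\omega|}/4$ on its support. Summing over the sets that contain a given set $\omega_0$, we obtain, for $x\ge1$ and $\pi\in\{\widehat\pi,\pi_0\}$,
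\begin{equation}\label{eq:incl}
\E_\pi\{x^{|\omega|}\I[\omega_0\subseteq\omega]\}\le(Cx/T)^{|\omega_0|}e^{Cx},\qquad\frac{\widehat\pi(\omega)}{\pi_0(\omega)}\le4C^{|\omega|}.
\end{equation}
Powers of $|\omega|$ can be absorbed into $x^{|\omega|}$.

By Lemma~\ref{lem:sym}(i), $\widehat\rho\le\phi(\widehat h_2,\widehat h_3,\dots)$ in both settings. Let $x'$ and $x$ list the eigenvalues of $\Sigma^\circ$ and $\Gamma_+$, with the largest of each omitted. Cauchy interlacing gives $\widehat\rho\le\phi(x'+\delta\one)$ and $x\le h^+(\Gamma)$. By Lemma~\ref{lem:pilot} and Weyl's inequality, the hypotheses of Lemma~\ref{lem:cont} hold with probability tending to one. Since $\widehat\rho\le7T$ always,
\begin{equation}\label{eq:rho}
\widehat\rho\le\phi\{h^+(\Gamma)\}+\zeta T+o_1(T).
\end{equation}

\paragraph{The error of the fit.}
Let $\Gamma'=\Gamma^{I_2\cup I_3}$ and $S'=S^{I_2\cup I_3}$. Define
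\[
\Xi=(\Gamma'-H)_{\cT\cT},\qquad\eta^2=T^{-2}\|\Xi\|_F^2+T^{-1}\sum_{z\in\cT}\Xi_{zz}^2,\qquad F=\E_{\widehat\pi}(\Gh_\omega\Xi\Gh_\omega).
\]
On $\cT$, the positive semidefinite matrices $\Sigma^\circ$ and $N^\circ$ have diagonal entries at most $b$, because $H_{zz}=\gamma_z\ge0$. So the entries of $H_{\cT\cT}$ and $\Xi$ are bounded by $C$, and Lemma~\ref{lem:pilot} gives $\E\eta^2\to0$.

By \eqref{eq:incl}, $\E_{\widehat\pi}(|\omega|^2\|\Xi_{\omega\omega}\|_F^2)\le C\eta^2$. By the Cauchy--Schwarz inequality,
\[
F_{zz'}^2\le\delta^{-4}\,\widehat\pi(z,z'\in\omega)\,\E_{\widehat\pi}\{\I[z,z'\in\omega]\,\|\Xi_{\omega\omega}\|_F^2\}.
\]
Using \eqref{eq:incl} again,
\begin{equation}\label{eq:F}
\sum_{z\ne z'}F_{zz'}^2\le C\eta^2/T^2,\qquad\sum_zF_{zz}^2\le C\eta^2/T .
\end{equation}

\paragraph{The test.}
Condition on $I_1$ and its data. Each remaining block falls in $I_2$ independently, with probability $\alpha/(1-\alpha)$. For $z\in\cT$, the conditional mean of $\widehat F_z$ is
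\[
\E_{\widehat\pi}(\Gh_\omega\Gamma'\Gh_\omega)_{zz}-(1-|I_1|/K)\,\E_{\widehat\pi}(\Gh_\omega H\Gh_\omega)_{zz}.
\]
By \eqref{eq:incl}, this differs from $F_{zz}$ by at most $C|I_1|/(KT)$. By Assumption~\ref{as:mom} and \eqref{eq:incl}, the conditional variance is at most
\[
\frac C{\alpha K}\,\E_{\widehat\pi}\Big\{\frac{\widehat\pi(\omega)}{\pi_0(\omega)}|\omega|^2\I[z\in\omega]\Big\}\le\frac C{\alpha KT}=o(T^{-2}).
\]
Put $\widehat F_z=F_{zz}=0$ for $z\notin\cT$. Then $\E(\widehat F_z-F_{zz})^2=o(T^{-2})$, uniformly in $z$. Together with \eqref{eq:F}, this gives $|\cT\setminus\cU|\le\zeta^{-2}T^2\sum_z\widehat F_z^2=o_1(T)$. Since $6/b\le\zeta^2$ and $|g|=1$,
\begin{equation}\label{eq:test}
|\cU^c|\le\zeta^2T+o_1(T),\qquad T^2\sum_{z\in\cU}g_z^2(F_{zz})_+\le\zeta T+o_1(T).
\end{equation}

\paragraph{The variance.}
For the first wave, the Cauchy--Schwarz inequality and \eqref{eq:incl} give
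\begin{equation}\label{eq:wave1}
\frac1K\E\sum_{k\in I_1\cup I_2}(g\tp\widehat y_k)^2\le2\alpha T^2\,\E_{\pi_0}\Big(|\omega|\sum_{z\in\omega}g_z^2\Big)\le C\alpha T=o(T).
\end{equation}
The errors from the two waves are uncorrelated. Hence $K\var\{\widehat\tau_{\rm2w}(g)\}=\E v_3+o(T)$, where
\[
v_3=\frac1K\sum_{k\in I_3}\var(g\tp\widehat y_k\mid\text{first wave}).
\]
This sum can only grow if we add the variances that the rule of Step 5, held fixed, would have on the blocks in $I_2$. With $x=Dg$ and $u=Mx$, this gives
\begin{equation}\label{eq:v3}
v_3\le\frac Q{1-\zeta}+\frac{4|\cU^c|}\zeta-g\tp S'g,\qquad Q=u\tp\E_{\widehat\pi}(\Gh_\omega\Gamma'\Gh_\omega)u\ge0 .
\end{equation}

On $\cT$ we have $\Gamma'=\widehat\Sigma-N+\Xi$, where $N=N^\circ_{\cT\cT}+\delta I\succeq0$. The term $\widehat\Sigma$ contributes $x\tp Mx$ to $Q$, because $\Gh_\omega\widehat\Sigma\Gh_\omega=\Gh_\omega$. Since $\E_{\widehat\pi}\Gh_\omega u=x$, Jensen's inequality shows that $-N$ contributes at most $-x\tp Nx$. By \eqref{eq:M},
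\begin{equation}\label{eq:Q}
Q\le\widehat\rho+x\tp Hx+u\tp Fu .
\end{equation}
We have $\|D\Gamma D-\Gamma\|_F\le4(2|\cU^c|T)^{1/2}$. So Lemma~\ref{lem:pilot} and \eqref{eq:test} give
\[
x\tp Hx\le g\tp\Gamma g+6\zeta T+o_1(T).
\]

By \eqref{eq:F} and $|u|\le14T$, the off-diagonal entries of $F$ contribute at most $C\eta T$ to $u\tp Fu$. For the diagonal entries, \eqref{eq:M} gives $|u_z-\widehat\rho x_z|\le C\sqrt T$. The vector with entries $u_z^2-\widehat\rho^{\,2}x_z^2$ therefore has norm at most $CT^{3/2}$. By \eqref{eq:F}, the Cauchy--Schwarz inequality and \eqref{eq:test},
\[
u\tp Fu\le\widehat\rho^{\,2}\sum_{z\in\cU}g_z^2F_{zz}+C\eta T\le49\zeta T+o_1(T).
\]

Substituting these bounds and \eqref{eq:rho} in \eqref{eq:Q} gives
\[
Q\le\phi\{h^+(\Gamma)\}+g\tp\Gamma g+56\zeta T+o_1(T)\le32T+o_1(T).
\]
Finally, $(1-\zeta)^{-1}\le1+2\zeta$ and $g\tp(\Gamma-S')g=g\tp\Delta g+o_1(T)$. So \eqref{eq:v3} and \eqref{eq:test} yield
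\begin{equation}\label{eq:v3final}
v_3\le\phi\{h^+(\Gamma)\}+g\tp\Delta g+124\,\zeta T+o_1(T).
\end{equation}
This proves (ii) with $C_0=126$. \qed

\subsection{Proof of Theorem~\ref{thm:ci}}

Condition on the first wave, and put $X_k=g\tp A_k(\Yh_k-\widetilde\mu)$ for $k\in I_3$. These variables are independent. Treating the two branches of Step 5 separately, and using Assumption~\ref{as:mom} and \eqref{eq:incl}, we get
\begin{equation}\label{eq:four}
\frac1K\sum_{k\in I_3}\E X_k^4\le C\,\E_{\widehat\pi}\Big(|\omega|^3\sum_{z\in\omega}u_z^4\Big)+C|\cU^c|^3\le\frac{C|u|^4}T+CT^3\le CT^3 .
\end{equation}
So $K^{-1}\sum_{k\in I_3}X_k^2$ has conditional mean $v_3+g\tp S^{I_3}g$, and conditional variance at most $CT^3/K=o(T^2)$. By Lemma~\ref{lem:pilot},
\[
\widehat v(g)=v_3+(\nu-g\tp\Delta g)+\zeta T+o_p(T).
\]
The upper bound on $\widehat v(g)$ follows from \eqref{eq:v3final}. Also, $\widehat v(g)\ge v_3+\zeta T/2$ with probability tending to one.

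By \eqref{eq:wave1}, $\sqrt K\{\widehat\tau_{\rm2w}(g)-\tau(g)\}=X+o_p(\sqrt T)$, where $X=K^{-1/2}\sum_{k\in I_3}(X_k-\E X_k)$ has conditional variance $v_3$. Fix $c>0$. On the event $v_3\ge cT$, the Berry--Esseen theorem and \eqref{eq:four} show that the conditional law of $X/\sqrt{v_3}$ is within Kolmogorov distance $Cc^{-1}(T/K)^{1/2}$ of the standard normal law. On the event $v_3<cT$, Chebyshev's inequality shows that $|X|$ exceeds $z_{\beta/2}(\zeta T/4)^{1/2}$ with conditional probability at most $4c/(\zeta z_{\beta/2}^2)$. The upper limit of the noncoverage probability is thus at most $\beta+4c/(\zeta z_{\beta/2}^2)$. Let $c\to0$. \qed

\section{Proofs of lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:pilot}}

Every matrix in $\mathcal K$ has nuclear norm at most $4T$. Since $(r_z)_+\le\gamma_z+(\Theta_-)_{zz}$, we get $\tr\Sigma^\circ\le\tr\Theta_++\tr\Theta_-+2T\le6T$.

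Put $\kappa=\{T/(\alpha K)\}^{1/2}=(T/K)^{1/4}$, so that $\epsilon=\kappa^{1/2}$. The blocks contribute independently to the sums in Step 2, with $p_{zz}\ge1/T$ and $p_{zz'}\ge1/T^2$. Moreover,
\[
\E(Z+\widetilde\mu\widetilde\mu\tp)=\Gamma-S/K+\mu\mu\tp .
\]
Bounding variances by second moments gives
\begin{equation}\label{eq:diag}
\E(\widetilde\mu_z-\mu_z)^2\le\kappa^2,\qquad\E|\gamma_z-\Gamma_{zz}|\le C\kappa .
\end{equation}
Since $H_{zz}=\gamma_z$, this proves the claim about the diagonal of $H$.

We bound $\widetilde\Gamma-\Gamma$ through Grothendieck's inequality, following Gu\'edon and Vershynin (2016). Let $\|W\|_{\infty\to1}$ be the maximum of $x\tp Wx'$ over $x,x'\in\{-1,1\}^T$. The inequality states that $|\sum W_{zz'}\langle a_z,a'_{z'}\rangle|\le2\|W\|_{\infty\to1}$ for vectors $a_z,a'_{z'}$ of norm at most one. Hence $|\langle W,A\rangle|\le8\|W\|_{\infty\to1}$ for $A\in\mathcal K$. Because $\widetilde\Gamma$ is the projection of $Z$ on a convex set that contains $\Gamma$,
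\[
\|\widetilde\Gamma-\Gamma\|_F^2\le\langle Z-\Gamma,\widetilde\Gamma-\Gamma\rangle\le16\|Z-\Gamma\|_{\infty\to1}.
\]
Write $Z+\widetilde\mu\widetilde\mu\tp=\sum_kW_k$, where $W_k$ is the contribution of block $k$. Then
\[
\|W_k\|_{\infty\to1}\le\I[k\in I_1]\frac{T^2}{\alpha K}\Big(\sum_{z\in R_k}|\Yh_k(z)|\Big)^2,
\qquad\sum_k\E\|W_k\|_{\infty\to1}^2\le\frac{CT^4}{\alpha K},
\]
by Assumption~\ref{as:mom} and $\E_{\pi_0}|\omega|^4\le C$. Symmetrization and the maximal inequality for $4^T$ Rademacher sums give
\[
\E\Big\|\sum_k(W_k-\E W_k)\Big\|_{\infty\to1}\le2(2\log4^T)^{1/2}\Big(\frac{CT^4}{\alpha K}\Big)^{1/2}\le C\kappa T^2 .
\]
The matrices $S/K$ and $\widetilde\mu\widetilde\mu\tp-\mu\mu\tp$ also have expected norm at most $C\kappa T^2$, by \eqref{eq:diag}. Thus $\E\|\widetilde\Gamma-\Gamma\|_F\le C\kappa^{1/2}T$.

For symmetric matrices $A$ and $A'$ with eigenpairs $(a_i,q_i)$ and $(a'_j,q'_j)$,
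\[
\|f(A)-f(A')\|_F^2=\sum_{i,j}\{f(a_i)-f(a'_j)\}^2(q_i\tp q'_j)^2\le\|A-A'\|_F^2 .
\]
The matrices $\Theta_\pm-f(\pm\Gamma)$ have rank at most $8/\epsilon$. Their nuclear norms are therefore at most $(8/\epsilon)^{1/2}\|\widetilde\Gamma-\Gamma\|_F$, which has mean at most $C\kappa^{1/4}T=o(T)$.

Let $\Gamma^\epsilon=\Gamma-f(\Gamma)+f(-\Gamma)$. This is $\Gamma$ with its eigenvalues truncated to $[-\epsilon T,\epsilon T]$. So $\|\Gamma^\epsilon\|_F^2\le4\epsilon T^2$, and the positive part of $\Gamma^\epsilon$ is $\Gamma_+-f(\Gamma)$. The nuclear norm bounds and \eqref{eq:diag} give $\sum_z|r_z-\Gamma^\epsilon_{zz}|=o_1(T)$. In particular, $|r|=o_1(T)$. The claims about $\|H-\Gamma\|_F$ and $\|\Sigma^\circ-\Gamma_+\|_F$ follow by the triangle inequality. For the trace,
\[
\tr\Sigma^\circ\le\tr f(\Gamma)+\sum_z(\Gamma^\epsilon_{zz})_++o_1(T)\le\tr f(\Gamma)+\tr\{\Gamma_+-f(\Gamma)\}+o_1(T).
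\]

It remains to treat $S^J$ and $\Gamma^J$. If $J$ contained every block, both $S^J-S$ and $\Gamma^J-\Gamma$ would equal $(\mu-\widetilde\mu)(\mu-\widetilde\mu)\tp-S/K$. This matrix has nuclear norm $o_1(T)$. For fixed $\widetilde\mu$, each entry of the $k$th summand of $\Gamma^J$ is a mixed second moment of $\Yh_k-\widetilde\mu$. By Assumption~\ref{as:mom}, its square has average at most $C$ over $k$, and the same holds for $S^J$. By the Cauchy--Schwarz inequality, omitting the blocks outside $J$ changes each entry by at most $C(1-|J|/K)^{1/2}$. This has mean at most $C\alpha^{1/2}\to0$. \qed

\subsection{Proof of Lemma~\ref{lem:cont}}

First let $\phi=\lambda_s$. Put $\lambda=\lambda_s(x)+\zeta T$. By Lemma~\ref{lem:sym}(iv), $d(x,\lambda)\le s-\zeta/96$. Write $a/(a+\lambda)=a/\lambda-\psi(a)$, where $0\le\psi'(a)\le2a/\lambda^2$. Since $\lambda\ge\zeta T$,
\[
d(x'+\delta\one,\lambda)\le d(x',\lambda)+\frac\delta\zeta\le d(x,\lambda)+\frac{\delta+\eta_0}\zeta+\frac{24\eta_0}{\zeta^2}.
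\]
This is at most $s$ when $\delta$ and $\eta_0$ are small enough.

Now let $\phi=\rho_s$, and take $\delta=\zeta/2$. If $\sum_jx_j'<\sum_jx_j$, add a constant to all entries of $x'$ so that the sums agree. The constant is at most $\eta_0T$, and the change can only increase $\rho_s(x'+\delta\one)$. Put $a=(x+\delta\one)/T$ and $a'=(x'+\delta\one)/T$. These vectors have sums at most $7$, their sums differ by at most $\eta_0$, and their entries differ by at most $2\eta_0$. For $j\ge2$,
\[
\Big|\sum_i(a'_i)^j-\sum_ia_i^j\Big|\le2j\eta_0\sum_i(a_i+a_i')^{j-1}\le2j\,14^{j-1}\eta_0 .
\]
By Newton's identities, $\sigma_{s-1}$ and $\sigma_s$ are fixed polynomials in the first $s$ power sums. Their values at $a$ and $a'$ are thus bounded, and differ by at most $C(s)\eta_0$. At both vectors,
\[
\sigma_{s-1}\ge\binom{T-1}{s-1}(\delta/T)^{s-1}\ge\{\delta/(2s)\}^{s-1}.
\]
Hence $|\rho_s(a')-\rho_s(a)|\le C(s,\delta)\eta_0$. By homogeneity and Lemma~\ref{lem:sym}(i),
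\[
\rho_s(x'+\delta\one)\le\rho_s(x)+\delta T+C(s,\delta)\eta_0T .
\]
This is at most $\rho_s(x)+\zeta T$ when $\eta_0$ is small enough. \qed

\end{document}
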